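\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\check P_2}
\newcommand{\sK}{\check K_2}
\DeclareMathOperator{\KL}{\mathsf{KL}}
\DeclareMathOperator{\TV}{\mathsf{TV}}
\DeclareMathOperator{\Var}{\mathsf{Var}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}

\title{P\'olya urn bounds on the log-likelihood ratio:\\ Optimal detection of planted matchings of every size}
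\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether an Erd\H{o}s--R\'enyi graph contains a planted matching drawn from the monomer-dimer model. In two critical regimes, Wee and Mao approximated the log-likelihood ratio by the edge or wedge count, provided the matching covers a small constant fraction of the vertices. They conjectured that the restriction on its size is unnecessary. We prove this as a special case of one non-asymptotic bound, valid for every dimer density and all edge probabilities. For matchings of linear size, the error under the planted law vanishes exactly when $p\gg n^{-2/3}$, far past the detection threshold $n^{-1/2}$. We determine the optimal testing error up to $o(1)$ for all parameters, including a sparse regime with Poisson limits. We also find its exact exponential rate of decay whenever the planted edges are a vanishing fraction of all edges. The proof replaces the cluster expansion by a second moment weighted with the density of a P\'olya urn.
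\end{abstract}

\tableofcontents

\section{Introduction}

A planted model hides a combinatorial structure in a random graph, and detection asks whether one sample reveals its presence. The best test statistic is the likelihood ratio, which is a sum over all positions of the structure. One would like to replace it by a simple statistic, with an error bound that holds throughout the parameter space. This paper does so for matchings.

\subsection{Planted matchings of every size}

Let $\cP$ be the law of $G(n,p)$ with an added random matching $M$, drawn with probability proportional to $\lambda^{|M|}$. Let $c$ be the expected fraction of vertices covered by $M$. Wee and Mao \cite{WM} expanded the log-likelihood ratio of $\cP$ in two settings. Against $G(n,p)$ with constant $p$, its leading random term is the edge count. Against the law $\cQ=G(n,q)$ with the same mean number of edges, and for $p\asymp n^{-1/2}$, it is the signed wedge count $\sP$.

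Their theorems require $\lambda=1/(\zeta n)$ for a constant $\zeta\ge40$ or $\zeta\ge60$, respectively, which means $c<0.024$ or $c<0.017$. In \cite[Sections 2.4 and 5]{WM} they conjecture that the expansions extend to smaller and larger $\lambda$, and identify the convergence of their series as the obstacle for large $\lambda$.

Let $W$ be the number of wedges (paths with two edges), and let $\rho=1-p/q$. We prove that, with no assumption on $\lambda$ or $p$,
\begin{equation}\label{eq:intro}
\log\frac{d\cP}{d\cQ}\approx W\log(1-\rho^2)+\rho^2(W-\sP).
\end{equation}
The error in $L^1(\cP)$ is $O(\sqrt\eps+\eps)$, where $\eps=n\delta^3+\delta+1/n$ and $\delta=c^2/(nq)$. The bound and its proof lead to the following results.
\begin{itemize}
\item Both expansions of \cite{WM} hold for all $\lambda\in(0,\infty]$, with their original remainders.
\item For matchings of linear size, the error in \eqref{eq:intro} vanishes if and only if $p\gg n^{-2/3}$.
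\item Against any Erd\H{o}s--R\'enyi null, the optimal testing error is asymptotically that of one binomial and one Poisson observation. A linear combination of the edge and wedge counts attains it.
\item If $\rho\to0$ and $\sigma:=c^2/(\sqrt{2n}\,q)\to\infty$, the optimal error against $\cQ$ is $\exp\{-(1+o(1))\sigma^2/8\}$. For matchings of linear size this covers the whole range $n^{-1}\ll p\ll n^{-1/2}$.
\end{itemize}

\subsection{A second moment weighted by a P\'olya urn}

To show that a statistic $T$ is close to $\log L$, where $L=d\cP/d\cQ$, it is enough to prove two inequalities:
\[
\KL(\cP,\cQ)\le \E_\cP T+O(\eps),\qquad \log\E_\cQ e^T\le O(\eps).
\]
The second comes from a sum of squares. For the first, data processing lets us pass to multigraphs, which are sequences of balls in bins. There we use the bound $\KL(P,Q)\le\log\E_Q[(dP/dQ)^2v]-\E_P\log v$, valid for every positive weight $v$.

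A planted matching makes the degrees slightly more even, and a P\'olya urn makes them slightly less even. If $v$ is the density of a suitably tuned urn, the two effects cancel, and the weighted second moment can be computed one ball at a time. No series in $\lambda$ appears.

\subsection{Related work}

\paragraph{Detection of planted matchings}
The model, the role of the signed wedge count and the conjecture come from \cite{WM}. For perfect matchings, the critical Gaussian limit is implicit in Janson \cite{J1}, without a rate. Addario-Berry, Angel, Lugosi, R\'acz and Schramm \cite{AALRS} prove that $n^{-1/2}$ is the detection threshold for perfect matchings and spanning trees. Villani and Yang \cite{VY} treat hypergraphs. Recovery of a planted perfect matching has the lower threshold $p\asymp1/n$ \cite{DWXY}.

\paragraph{Matching counts and balls in bins}
Gao and Sato \cite{GS} prove normal and log-normal limits for the number of matchings of a given size, at the scale of the fluctuations of the edge count. Perkins \cite{P} computes the total variation distance for planted balls in bins. This corresponds to observing only the degrees, whereas we must also account for how the balls are paired into edges.

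\paragraph{Techniques}
Removing the effect of a simple statistic from a second moment is a familiar idea. It appears in small subgraph conditioning \cite{RW} and in the weighting by the edge count in \cite{J1}. Comparison with a more informative parent model is used for geometric graphs in \cite{BDER,MW}. Our estimates of exponential moments are in the spirit of Stein's method for concentration \cite{C}. The Poisson approximation in Lemma~\ref{lem:count} follows Zacharovas and Hwang \cite{ZH}.

\subsection{Notation}

Throughout, $n\ge3$, $N=\binom n2$, and $C$ denotes absolute constants. A graph $A$ has $|A|$ edges, degrees $d_v$ and edge indicators $A_e$. We write $e\sim f$ for distinct pairs sharing a vertex. With sums over unordered such pairs,
\[
W=\sum_{e\sim f}A_eA_f,\qquad \sP=\sum_{e\sim f}(A_e-q)(A_f-q).
\]
The falling factorial is $(n)_j$, and $\Phi$ is the standard normal distribution function. For $r\in[0,1]$ let
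\[
H(r)=r+(1-r)\log(1-r)=\sum_{j\ge2}\frac{r^j}{j(j-1)}\in[r^2/2,\,r^2].
\]

\section{Main results}

\subsection{Problem formulation}

For $\lambda\in(0,\infty)$, let $M$ be a matching of $K_n$ with probability proportional to $\lambda^{|M|}$. For $\lambda=\infty$, let $M$ be a uniform maximum matching. Let $\cP$ be the law of the union of $M$ with an independent $G(n,p)$, and let $\cQ_a$ be the law of $G(n,a)$.

\begin{problem}
Given $\lambda\in(0,\infty]$ and $p,q_0\in(0,1)$, test $A\sim\cQ_{q_0}$ against $A\sim\cP$.
\end{problem}

The error of a test is the sum of its two error probabilities, and its least value is $1-\TV(\cP,\cQ_{q_0})$. Put
\[
\bar k=\E|M|,\qquad c=\frac{2\bar k}n,\qquad \pi=\frac{\bar k}N=\frac c{n-1},\qquad q=p+\pi(1-p).
\]
Thus $\cQ:=\cQ_q$ has the same edge density as $\cP$. It suffices to study $L=d\cP/d\cQ$, because
\begin{equation}\label{eq:Lambda}
\log\frac{d\cP}{d\cQ_{q_0}}=\log L+\Lambda,\qquad
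\Lambda:=|A|\log\frac q{q_0}+(N-|A|)\log\frac{1-q}{1-q_0}.
\end{equation}
The results involve the parameters
\[
\rho=1-\frac pq,\quad \mu=\E_\cQ W=N(n-2)q^2,\quad \delta=\frac{c^2}{nq},\quad
\sigma=\frac{c^2}{\sqrt{2n}\,q},\quad \eps=n\delta^3+\delta+\frac1n .
\]
They satisfy
\begin{equation}\label{eq:rel}
\rho q=\pi(1-p),\qquad \delta\le1,\qquad \sigma^2=\frac{n\delta^2}2,\qquad
\mu\rho^4=\sigma^2(1-p)^4\bigl(1+O(1/n)\bigr).
\end{equation}
In asymptotic statements, $\lambda$, $p$ and $q_0$ may depend on $n$ in any way.

\subsection{The log-likelihood ratio for all parameters}

Define
\[
T=W\log(1-\rho^2)+\rho^2(W-\sP),\qquad Z=\E_\cQ e^T,\qquad \frac{d\cR}{d\cQ}=\frac{e^T}Z .
\]
Since $W-\sP=2(n-2)q|A|-\mu$, the statistic $T$ is affine in $(|A|,W)$. So $\cR$ is an exponential random graph model with an edge term and a wedge term.

\begin{theorem}\label{thm:main}
For all $n\ge3$, $\lambda\in(0,\infty]$ and $p\in(0,1)$,
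\[
\E_\cP|\log L-T|\le C(\sqrt\eps+\eps).
\]
Moreover, each of $\KL(\cP,\cR)$, $|\log Z|$ and $|\KL(\cP,\cQ)-\mu H(\rho^2)|$ is at most $C\eps$.
\end{theorem}

The proof is in Section~\ref{sec:urn} and Appendices~\ref{app:size}--\ref{app:llr}. The term $n\delta^3$ cannot be improved, even by choosing other coefficients.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_0>0$ with the following property. If $np\to\infty$ and $p\to0$, then for large $n$ every law $\cR'(A)\propto e^{\alpha|A|+\beta W}$, with $\alpha,\beta\in\mathbb R$, satisfies $\KL(\cP,\cR')\ge c_0n\delta^3$. Also $\E_\cP(\log L-T)\ge c_0n\delta^3-C\delta$.
\end{theorem}

See Appendix~\ref{app:sharp} for the proof. Under these hypotheses, $\E_\cP|\log L-T|\to0$ if and only if $p\gg c^2n^{-2/3}$. If also $\sigma=\Omega(1)$, then $\KL(\cP,\cR)\asymp\eps$. All claims of necessity in this paper refer to the range $np\to\infty$.

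\subsection{The edge count and the signed wedge count}

The next result proves the conjecture of Wee and Mao. It places no condition on $\lambda$ in either of their regimes.

\begin{corollary}\label{cor:conj}
\begin{enumerate}
\item[(i)] Let $p$ be constant and $\sK=|A|-Np$. For $A\sim\cQ_p$,
\[
\log\frac{d\cP}{d\cQ_p}=-\frac{1-p}p\Bigl(\frac{\bar k}n\Bigr)^2+\sqrt{\frac{2(1-p)}p}\,\frac{\bar k}n\,\frac{\sK}{\sqrt{\Var\sK}}+O_\PP(n^{-1/2}).
\]
\item[(ii)] Suppose $\sigma=O(1)$ and $n^{3/2}q\to\infty$. For $A\sim\cQ$,
\[
\log L=-\frac{\sigma^2}2-\sigma\frac{\sP}{\sqrt{\Var\sP}}+O_\PP\bigl(n^{-1/4}+n^{-3/2}q^{-1}\bigr).
\]
If $p\sqrt n\to\theta\in(0,\infty)$, the hypotheses hold for every $\lambda$ and the remainder is $O_\PP(1/\sqrt{nq})$.
\end{enumerate}
\end{corollary}

These extend Theorems 2.7 and 2.11 of \cite{WM}. The latter is displayed there with a plus sign before $\sP$. The minus sign agrees with their Lemma E.7 and with the direction of their test. The proof is in Appendix~\ref{app:llr}.

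\subsection{The optimal testing error}

\begin{theorem}\label{thm:risk}
Uniformly in $\lambda\in(0,\infty]$ and $p,q_0\in(0,1)$,
\[
\TV(\cP,\cQ_{q_0})=\TV\Bigl(\Bin(N,q)\otimes\Poi\bigl(\mu(1-\rho^2)\bigr),\ \Bin(N,q_0)\otimes\Poi(\mu)\Bigr)+o(1).
\]
The test that selects $\cP$ when $T+\Lambda>\sigma\mathbf 1\{\sigma>\log n\}$ has error $1-\TV(\cP,\cQ_{q_0})+o(1)$.
\end{theorem}

For $q_0=q$, the critical size is $\bar k\asymp n^{5/4}q^{1/2}$, for $n^{-3/2}\lesssim q\lesssim n^{-1/2}$. On this curve the optimal error is $2\Phi(-\sigma/2)+o(1)$, except at the endpoint $q\asymp n^{-3/2}$, $\bar k\asymp\sqrt n$, where the limit is Poisson.

When $\sigma\to\infty$, the Gaussian formula remains correct on the logarithmic scale. To attain it we limit the influence of large degrees. Let
\begin{equation}\label{eq:U}
U=\sP-\sum_v\binom{(d_v-\Delta)_+}2,\qquad \Delta=\bigl\lceil((n-2)q+1)\rho^{-1/4}\bigr\rceil .
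\end{equation}

\begin{theorem}\label{thm:exp}
If $\sigma\to\infty$ and $\rho\to0$, then
\[
1-\TV(\cP,\cQ)=\exp\{-(1+o(1))\sigma^2/8\}.
\]
The test that selects $\cP$ when $U\le-\rho^2\mu/2$ attains this exponent.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:risk}.

\section{The P\'olya urn bound}\label{sec:urn}

\subsection{Multigraphs as balls in bins}

Fix integers $0\le k\le m$ with $K:=2k\le n$. A sequence $x\in[n]^{2m}$ puts $2m$ balls in $n$ bins and defines a multigraph with edges $x_{2i-1}x_{2i}$. Let $Q_m$ be the uniform law. For a set $S$ of $K$ balls, put
\[
L_S(x)=\frac{n^K}{(n)_K}\mathbf 1\{\text{the balls of $S$ lie in distinct bins}\}.
\]
The planted law $P_{k,m}$ has density $L_{k,m}=\E_SL_S$, where $S$ consists of the balls of a uniform set of $k$ edges. Write
\[
r=\frac{k^2}{m^2},\qquad \nu=\frac{k^2}m,\qquad \eps_{k,m}=\frac{\nu^3}{n^2}+\frac{\nu+1}n,
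\]
with $r=\nu=0$ if $k=0$. Comparing a sum with an integral gives
\begin{equation}\label{eq:birthday}
\log\frac{n^j}{(n)_j}\le nH(j/n)\le\frac{j^2}{2n}+\frac{j^3}{2n^2}\qquad(0\le j\le n).
\end{equation}
In particular $\log L_{k,m}\le K^2/n\le n$.

\begin{proposition}\label{prop:fixed}
$\KL(P_{k,m},Q_m)\le\frac{2m^2}nH(r)+C\eps_{k,m}$.
\end{proposition}

\subsection{The weighted second moment}

Let $X_i=\#\{j\le i:x_j=x_{i+1}\}$. For $b\ge0$ define
\[
v_b(x)=\prod_{i=0}^{2m-1}(1+bX_i)\Big/\prod_{i=K}^{2m-1}(1+bi/n).
\]
A bin with $D$ balls contributes $\prod_{j<D}(1+bj)$ to the numerator, so $v_b$ does not depend on the order of the balls. Up to a constant, it is the density of a P\'olya urn.

\begin{lemma}\label{lem:urn}
Suppose $1\le k\le m/2$ and $0\le b\le2r$. Under $P_{k,m}$ we have $\E v_b=1$ and
\begin{align}
\E\log v_b&\ge-\frac{2m^2}n(1-r)\bigl(b-\log(1+b)\bigr),\label{eq:urn1}\\
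\log\E[L_{k,m}v_b]&\le\frac{2k^2}n\bigl(r-b(1-r)\bigr)+C\eps_{k,m}.\label{eq:urn2}
\end{align}
\end{lemma}

\begin{proof}
Put the planted balls first. Then $X_i=0$ for $i<K$. For $i\ge K$, the conditional mean of $X_i$ given the first $i$ balls is $i/n$. This proves $\E v_b=1$.

For $i\ge K$, the variable $X_i$ is distributed as a sum of independent Bernoulli variables, one with mean $K/n$ and $i-K$ with mean $1/n$. So for $s\ge0$,
\[
\E e^{-sX_i}\le e^{-(1-e^{-s})i/n}\le e^{-si/n}+\frac in(s-1+e^{-s}).
\]
Take $s=bt$ and use $\log(1+z)=\int_0^\infty(1-e^{-tz})e^{-t}\,dt/t$. This gives
\[
\E\log(1+bX_i)\ge\log(1+bi/n)-\frac in\bigl(b-\log(1+b)\bigr).
\]
Summing over $i$ proves \eqref{eq:urn1}.

For \eqref{eq:urn2} we may assume $\nu\le\eta n$, where $\eta$ is a small absolute constant fixed below. Otherwise the claim follows from $L_{k,m}\le e^n$. The expectation in \eqref{eq:urn2} equals $\E_{S,S'}\E_{Q_m}[L_SL_{S'}v_b]$ for independent $S,S'$.

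Fix $S,S'$, and let $j=|S\cap S'|$, $l=K-j$ and $y=l/(n-j)$, with $y=0$ if $l=0$. Order the balls as $S$, then $S'\setminus S$, then the rest. The balls of $S'\setminus S$ must choose $l$ distinct bins among $n-j$. Of these bins, $l$ have weight $1+b$ and the others have weight $1$. By Maclaurin's inequality, the total weight of the choices is at most $(n-j)_l(1+by)^l$. Each later ball contributes its conditional mean $1+bi/n$, which cancels in $v_b$. Hence
\[
\log\E_{Q_m}[L_SL_{S'}v_b]\le\log\frac{n^j}{(n)_j}+\sum_{i=K}^{K+l-1}\log\frac{1+by}{1+bi/n}.
\]
Since $y\le K/n\le i/n\le2K/n$, each summand is at most $b(y-i/n)+4b^2K^2/n^2$. Also $y\le l/n+Kj/n^2$ and $\sum_i(l-i)=(j^2-K^2+l)/2$. By \eqref{eq:birthday}, the right side is therefore at most
\[
\frac{(1+b)j^2-bK^2}{2n}+\frac{bK}{2n}+\frac{j^3/2+bK^2j+4b^2K^3}{n^2}.
\]
Here $j=2I$, where $I$ is hypergeometric with mean $\nu$. We have $bK\le4\nu$, $bK^2\le8\nu^2$ and $I^3\le4\nu^3+4n(I-\nu)^2$. So the last display is at most
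\[
\frac{2k^2}n\bigl(r-b(1-r)\bigr)+\theta(I-\nu)+\frac{C_1}n(I-\nu)^2+C\eps_{k,m},\qquad\theta=\frac{4(1+b)\nu}n,
\]
where $C_1$ does not depend on $\eta$.

It remains to average over $I$. By Hoeffding's comparison with sampling with replacement \cite{H}, $\E e^{s(I-\nu)}\le\exp\{\nu(e^s-1-s)\}$ for all real $s$. This gives
\[
\log\E e^{2\theta(I-\nu)}\le C\nu^3/n^2,\qquad \PP(|I-\nu|\ge t)\le2e^{-\frac t2\log(1+t/\nu)}.
\]
For $t\le n$, concavity gives $\log(1+t/\nu)\ge(t/n)\log(1+1/\eta)\ge8C_1t/n$, once $\eta$ is small enough. Since $|I-\nu|\le n$,
\[
\E e^{2C_1(I-\nu)^2/n}\le1+\frac Cn\int_0^\infty te^{-\frac t4\log(1+t/\nu)}\,dt\le1+\frac{C(\nu+1)}n,
\]
where we split the integral at $t=\nu$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
The case $k=0$ is trivial. For $1\le k\le m/2$, take $b=r/(1-r)$. Jensen's inequality and Lemma~\ref{lem:urn} give
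\[
\E\log L_{k,m}\le\log\E[L_{k,m}v_b]-\E\log v_b\le C\eps_{k,m}+\frac{2m^2}nH(r).
\]

Now let $k>m/2$, so that $\nu\ge m/4$. If $k=m$ or $m\ge n/100$, then \eqref{eq:birthday} suffices. Otherwise, let $W_0$ count the components of the multigraph that are paths with two edges. If $L_S\ne0$, then $S$ does not contain both edges of any such component. Sampling without replacement is negatively associated \cite{JP}, so
\[
L_{k,m}\le\frac{n^K}{(n)_K}\Bigl(1-\frac{(k)_2}{(m)_2}\Bigr)^{W_0}\le\frac{n^K}{(n)_K}\Bigl(\frac{(1-r)m}{m-1}\Bigr)^{W_0}.
\]
There are $(m-k)(m+k-1)/2$ pairs of edges that are not both planted. Each forms a path with probability $\frac4n(1+O(1/n))$. Given the path, each other ball hits it with probability at most $3/(n-2)$. Thus $\E W_0=\frac{2m^2}n(1-r)(1+O(m/n+1/m))$. Using \eqref{eq:birthday} and $(1-r)|\log(1-r)|\le1$, we obtain
\[
\E\log L_{k,m}\le\frac{2m^2}nH(r)+O\Bigl(\frac{m^3}{n^2}+\frac mn\Bigr).\qedhere
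\]
\end{proof}

\section{Concluding remarks and future directions}

Counting edges and wedges is asymptotically optimal for detecting a monomer-dimer matching, whatever the parameters. Three questions are not settled here.

First, Theorem~\ref{thm:main} controls $\log L$ under the planted law everywhere, but we transfer the expansion to $\cQ$ only when $\sigma=O(1)$. Second, Theorem~\ref{thm:sharp} is a lower bound in relative entropy, and it does not identify the next term of the expansion. Third, we do not know the error exponent when the matching supplies a constant fraction of all edges.

\appendix

\section{The size of a monomer-dimer matching}\label{app:size}

\begin{lemma}\label{lem:size}
The size $k=|M|$ is distributed as a sum of $\lfloor n/2\rfloor$ independent Bernoulli variables with means $\pi_i\le4c$. In particular, $\Var k\le\bar k$ and $\sum_i\pi_i^2\le8\bar k^2/n$.
\end{lemma}

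\begin{proof}
By the Heilmann--Lieb theorem \cite{HL}, $\sum_M\lambda^{|M|}=\prod_{i\le n/2}(1+\lambda\theta_i)$ with $0<\theta_i\le4(n-1)$. The linear coefficient gives $\sum_i\theta_i=N$. So the representation holds with $\pi_i=\lambda\theta_i/(1+\lambda\theta_i)$. Put $a=\lambda/(1+4(n-1)\lambda)$. Then $\bar k\ge Na$ and $\pi_i\le4(n-1)a\le4c$. The case $\lambda=\infty$ follows by taking a limit.
\end{proof}

\section{Analysis of the edge and wedge statistic}

\begin{lemma}\label{lem:mom}
$\E_\cP T=\mu H(\rho^2)$ and $\Var_\cP T\le C\mu\rho^4$.
\end{lemma}

\begin{proof}
For $e\sim f$ we have $\E_\cP A_eA_f=p^2+2\pi p(1-p)=q^2(1-\rho^2)$. Also $\E_\cP(W-\sP)=\mu$. This gives the mean.

Write $T=s|A|-tW-r\mu$, where $r=\rho^2$, $s=2r(n-2)q$ and $t=-\log(1-r)$. Since $p=q(1-\rho)$ and $r\le t\le r/(1-\rho)$, we have
\[
tp\le rq,\qquad 0\le s':=s-2t(n-2)p\le2rc.
\]
Also $t^2p\le Cr^2q$, because $(1-\rho)\log^2(1-\rho^2)/\rho^4$ is bounded.

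Given $M$, expand $T$ in the variables $A_e-p$, $e\notin M$. The constant term is affine in $k$ with slope $(1-p)s'$. The coefficient of $A_e-p$ is $s'-t(1-p)\eta_e$, where $\eta_e\le2$ counts the edges of $M$ adjacent to $e$, so that $\E\eta_e^2\le4c$. Each wedge has coefficient $-t$. Therefore
\[
\Var_\cP T\le4r^2c^2\bar k+CNp(r^2c^2+t^2c)+N(n-2)t^2p^2\le Cr^2\mu,
\]
using $\bar k\le Nq$ and $c\le(n-1)q$.
\end{proof}

\begin{lemma}\label{lem:Z}
$\log Z\le C\delta$.
\end{lemma}

\begin{proof}
For $0\le r\le\rho^2$, define $T_r$ like $T$ with $r$ in place of $\rho^2$. Let $\psi(r)=\log\E_\cQ e^{T_r}$, and let $\E_r$ refer to the law proportional to $e^{T_r}\cQ$. Then
\[
\psi'(r)=\sum_{e\sim f}\E_r\tau_{ef},\qquad \tau_{ef}=-\frac{A_eA_f}{1-r}+q(A_e+A_f-q).
\]
Let $Y_e$ be the number of edges of $A$ adjacent to $e$, and let $s=2r(n-2)q\le2$. Adding $e$ multiplies $e^{T_r}$ by $z_e=\exp(s)(1-r)^{Y_e}$.

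Fix $e\sim f$ and all other edges. Evaluate $z_e,z_f$ with $e,f$ absent, and put $u=q/(1-q)$. The states $00,10,01,11$ of $(A_e,A_f)$ have relative weights $1$, $uz_e$, $uz_f$, $u^2(1-r)z_ez_f$. The weighted sum of $\tau_{ef}$ is
\[
-q^2+q^2z_e+q^2z_f-u^2z_ez_f\bigl(1-(1-r)q(2-q)\bigr)\le-q^2(z_e-1)(z_f-1).
\]
With $a_e=(1-A_e)(z_e-1)$, it follows that
\[
\psi'(r)\le-q^2\,\E_r\sum_{e\sim f}a_ea_f
=q^2\,\E_r\Bigl[\sum_ea_e^2-\frac12\sum_v\Bigl(\sum_{e\ni v}a_e\Bigr)^2\Bigr]\le q^2\sum_e\E_ra_e^2.
\]
Now $|a_e|\le C$ and $|a_e|\le Cs+rY_e$. Every edge has conditional probability at most $q\exp(s)$, so $r\E_rY_e\le Cs$. Hence $\psi'(r)\le Cq^2Ns$. Integrating gives $\log Z\le C\rho^4n^3q^3\le Cn^3\pi^4/q\le C\delta$.
\end{proof}

\section{Analysis of the log-likelihood ratio}\label{app:llr}

\subsection{Passing to multigraphs}

Let $k=|M|$, and let $\ell$ be an independent Poisson variable with mean $\bar\ell=-\frac{n^2}2\log(1-p)$. Define $\widetilde\cP$ by setting $m=k+\ell$ and drawing $x\sim P_{k,m}$. Define $\widetilde\cQ$ by drawing $m\sim\Poi(m_0)$, where $m_0=-\frac{n^2}2\log(1-q)$, and then $x\sim Q_m$. Deleting loops and merging parallel edges maps these laws to $\cP$ and $\cQ$. By data processing, the chain rule and convexity,
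\begin{equation}\label{eq:chain}
\KL(\cP,\cQ)\le\KL\bigl(k+\ell,\Poi(m_0)\bigr)+\E\KL(P_{k,m},Q_m),
\end{equation}
where $m=k+\ell$ and a random variable stands for its law. Put $\bar m=\bar k+\bar\ell$ and $\bar\nu=\bar k^2/\bar m$. Since $\bar m\ge Nq$, we have $\bar\nu\le n\delta$.

\begin{lemma}\label{lem:count}
$\KL(k+\ell,\Poi(m_0))\le C\eps$. If $\delta\le1/16$, it is at most $C\delta$.
\end{lemma}

\begin{proof}
We have $m_0-\bar m=-\frac{n^2}2\log(1-\pi)-N\pi\in[0,C\bar k/n]$. Replacing $m_0$ by $\bar m$ lowers the divergence by exactly $\KL(\Poi(\bar m),\Poi(m_0))\le(m_0-\bar m)^2/m_0\le C\delta$.

Let $F$ be the generating function of $k+\ell$, and let $G$ be a standard complex Gaussian. The Charlier--Parseval identity \cite{ZH} states that
\[
1+\chi^2\bigl(k+\ell,\Poi(\bar m)\bigr)=\E\bigl|F(1+w)e^{-\bar mw}\bigr|^2,\qquad w=G/\sqrt{\bar m}.
\]
Here $F(1+w)e^{-\bar mw}=\prod_i(1+\pi_iw)e^{-\pi_iw}$, and $|(1+z)e^{-z}|^2\le e^{|z|^2}$. So the right side is at most $1/(1-\theta)$, where $\theta=\sum_i\pi_i^2/\bar m\le8\delta$ by Lemma~\ref{lem:size}. Since $\KL\le\log(1+\chi^2)$, this settles the case $\delta\le1/16$.

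If $\delta>1/16$, data processing bounds the divergence from $\Poi(\bar m)$ by
\[
\sum_i\KL\bigl(\Bin(1,\pi_i),\Poi(\pi_i)\bigr)=\sum_iH(\pi_i)\le n\le C\eps.\qedhere
\]
\end{proof}

\subsection{Averaging over the numbers of edges}

\begin{lemma}\label{lem:avg}
$\E\KL(P_{k,m},Q_m)\le\mu H(\rho^2)+C\eps$.
\end{lemma}

\begin{proof}
If $\bar k\le1$, the left side is at most $4\E k^2/n\le8/n$. So assume $\bar k\ge1$. Let $u=k/m$ (zero if $k=0$), $\bar u=\bar k/\bar m$ and $\bar r=\bar u^2$.

For $j\le6$ we have $\E k^j\le C\bar k^j$ and $\E u^j\le C\bar u^j$. The latter is trivial if $\bar u\ge1/2$. Otherwise it follows from $u\le k/(\ell+1)$ and $\E(\ell+1)^{-j}\le j!/\bar\ell^j$. Since $\nu=ku$, Cauchy--Schwarz gives $\E\eps_{k,m}\le C\eps$.

We turn to the main term of Proposition~\ref{prop:fixed}. The inequality $\log z\le z-1$ gives $H(r)\le H(\bar r)+H'(\bar r)(r-\bar r)+(r-\bar r)^2/(1-\bar r)$. Hence
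\[
\E[m^2H(r)]-\bar m^2H(\bar r)\le H(\bar r)\Var m+H'(\bar r)(\Var k-\bar r\Var m)+\frac{\E[(k-\bar um)^2(u+\bar u)^2]}{1-\bar r}.
\]
The first term is at most $\bar r^2\bar m\le\bar\nu$. The second is at most $H'(\bar r)(1-\bar r)\bar k\le\bar r\bar k\le\bar\nu$. For the third, write
\[
k-\bar um=(1-\bar u)(k-\bar k)-\bar u(\ell-\bar\ell).
\]
This has variance at most $(1-\bar u)\bar k$, so the third term is at most $4\bar k\le8\bar\nu$ if $\bar u\ge1/2$. If $\bar u<1/2$, it has fourth moment $O(\bar k^2)$, and the third term is $O(\bar k\bar u^2)$ by Cauchy--Schwarz. We conclude that
\[
\E\KL(P_{k,m},Q_m)\le B+C\eps,\qquad B:=\frac{2\bar k^2}n\,g(\bar u),\qquad g(u):=\frac{H(u^2)}{u^2}=\sum_{j\ge1}\frac{u^{2j}}{j(j+1)}.
\]

The series shows that $0\le u(1-u)g'(u)\le u^2\le2g(u)$. Thus $\log g$ has slope in $[0,2]$ as a function of the logarithm of the odds $u/(1-u)$. The odds of $\bar u$ are $\bar k/\bar\ell\le\pi/p$, and those of $\rho$ are $(1-p)\pi/p$. So $g(\rho)\ge(1-p)^2g(\bar u)$, and
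\[
\mu H(\rho^2)=\frac{2\bar k^2}n\,\frac{n-2}{n-1}(1-p)^2g(\rho)\ge B-B\Bigl(4p+\frac1{n-1}\Bigr).
\]
Finally, $B\le2\bar\nu^2/n$, $\bar\nu p\le\bar k^2/N\le1$ and $\bar\nu\le n-1$. Hence $B\le\mu H(\rho^2)+10\delta$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:conj}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y=\log(d\cP/d\cR)=\log L-T+\log Z$. By Lemma~\ref{lem:mom},
\[
0\le\KL(\cP,\cR)=\E_\cP Y=\bigl[\KL(\cP,\cQ)-\mu H(\rho^2)\bigr]+\log Z.
\]
The bracket is at most $C\eps$ by \eqref{eq:chain} and Lemmas~\ref{lem:count} and~\ref{lem:avg}. So is $\log Z$, by Lemma~\ref{lem:Z}. Their sum is nonnegative, so both are $O(\eps)$ in absolute value. By Pinsker's inequality,
\[
\E_\cP Y_-\le\E_\cP(e^{-Y}-1)_+\le\TV(\cP,\cR)\le C\sqrt\eps.
\]
Since $|Y|=Y+2Y_-$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
In both parts, $\sigma=O(1)$ and $\mu\to\infty$. By \eqref{eq:rel}, $\eps=O(n^{-1/2})$ and $\rho^2=O(\mu^{-1/2})$. Thus
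\begin{equation}\label{eq:Texp}
T=-\rho^2\sP-\bigl(\tfrac12+O(\rho^2)\bigr)\rho^4W.
\end{equation}
Since $\Var_\cQ\sP=\mu(1-q)^2$, we have $T=O_\PP(\sigma)$ under $\cQ$. Also $\E_\cQ|L-e^T/Z|=2\TV(\cP,\cR)\le C\sqrt\eps$. Therefore $\log L=T+O_\PP(\sqrt\eps)$ under $\cQ$.

For (ii), note that $\sigma q\le n^{-1/2}$. So $\rho^2\sqrt\mu$ and $\rho^2\sqrt\mu(1-q)$ both equal $\sigma+O(n^{-1/2})$. Moreover, $W/\mu=1+O_\PP(\mu^{-1/2}+(Nq)^{-1/2})$ and $(Nq)^{-1/2}=O(n^{-1/4})$. Substituting in \eqref{eq:Texp} proves (ii).

For (i), $\eps$ and $\sigma^2$ are $O(1/n)$, so $\log L=O_\PP(n^{-1/2})$ under $\cQ$. The same holds under $\cQ_p$, which is contiguous to $\cQ$ because $q-p=O(1/n)$. With $q_0=p$, Taylor expansion gives
\[
\Lambda=\Bigl(\frac\pi p+O(\pi^2)\Bigr)\sK-\frac{N\pi^2(1-p)}{2p}+O(N\pi^3).
\]
Now use \eqref{eq:Lambda} and $\pi=\bar k/N$.
\end{proof}

\section{Analysis of the testing error}\label{app:risk}

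\subsection{Proof of Theorem~\ref{thm:risk}}

We pass freely to subsequences, and may assume $\sigma\to\sigma_0\in[0,\infty]$.

Suppose first that $\sigma_0=\infty$. Then $q\to0$ and $\mu\rho^4\sim\sigma^2$, so the two Poisson laws are asymptotically singular. For $z>0$, put $w=z/(1-p+pz)$. Lemma~\ref{lem:size} and the AM--GM inequality, with the product padded by ones to $N$ factors, give
\[
\E_\cP z^{|A|}=(1-p+pz)^N\prod_i\bigl(1+\pi_i(w-1)\bigr)\le(1-q+qz)^N.
\]
Hence $\E_\cP e^{-\Lambda}\le\E_\cQ e^{-\Lambda}=1$. Together with Lemma~\ref{lem:mom}, this shows $\cP(T+\Lambda\le\sigma)\to0$. Also $\cQ_{q_0}(T+\Lambda>\sigma)\le e^{-\sigma}Z\to0$. This proves the formula when $\sigma_0=\infty$, and the claim about the test when $\sigma>\log n$.

If $\sigma\le\log n$, then $\eps\to0$, so $\TV(\cP,\cR)\to0$ and $Z\to1$. Since $T+\Lambda-\log Z=\log(d\cR/d\cQ_{q_0})$, the test is asymptotically optimal. It remains to prove the formula for finite $\sigma_0$.

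If $\sigma_0=0$, both $\KL(\cP,\cQ)$ and the divergence $\mu H(\rho^2)$ between the Poisson laws tend to zero. The formula then follows from sufficiency of $|A|$ for the family $(\cQ_a)$.

Let $0<\sigma_0<\infty$. Then $q\to0$, $\mu\rho^4\to\sigma_0^2$ and $Nq\to\infty$. Assume $\rho\to\rho_0$ and $(q_0-q)\sqrt{N/q}\to h$. If $|h|=\infty$, both sides of the formula tend to one by Chebyshev's inequality, since $\Var_\cP|A|\le Nq$.

For finite $h$, let $\xi$ be the standardized edge count under $\cQ$. Then $-\Lambda=h\xi-h^2/2+o_\PP(1)$. The variables $e^{-\Lambda}$ and their limit have mean one, so they are uniformly integrable. Let $W'\sim\Poi(\mu)$ be independent of $A$, and let $T'=W'\log(1-\rho^2)+\rho^2\mu$. Up to $o(1)$, the two total variation distances are
\[
1-\E_\cQ\min(e^T,e^{-\Lambda})\qquad\text{and}\qquad1-\E\min(e^{T'},e^{-\Lambda}).
\]
So it suffices that $(\xi,e^T)$ and $(\xi,e^{T'})$ have the same limit in law.

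If $\rho_0=0$, then $n^3q^2\to\infty$. In this range the standardized signed edge and wedge counts converge to independent standard normals \cite[Theorem 1]{J2}. By \eqref{eq:Texp}, $T$ converges to $\mathcal N(-\sigma_0^2/2,\sigma_0^2)$, independently of $\xi$. So does $T'$.

If $\rho_0>0$, then $\mu\to\mu_0\in(0,\infty)$. In a uniform graph with $m$ edges and $2m^2/n\to\mu_0$, the wedge count converges to $\Poi(\mu_0)$ \cite{ER}. Conditioning on $|A|$ shows that $(\xi,W)$ and $(\xi,W')$ have the same limit. Since $W-\sP\to\mu_0$ in probability, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:exp}: the upper bound}

Here $q\to0$ and $p\sim q$. Put $r=\rho^2$, $d=(n-2)q$ and $\gamma=r\Delta$. Then
\[
\rho d\le c,\qquad \rho d\sim c,\qquad r^2\mu\sim\sigma^2,\qquad \gamma^2(d+1)=O(\sqrt\rho).
\]
Let $\E_0$ refer either to $\cQ$, with $M=\emptyset$ and $a=q$, or to $\cP$ given a matching with $|k-\bar k|\le\sqrt\rho\,\bar k$, with $a=p$. Direct computation gives $\E_0\sP=0$ in the first case. In the second it gives $\E_0\sP=r\mu(1-2k/\bar k)\sim-r\mu$.

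Let $\E_t$ refer to this law tilted by $e^{tU}$. We claim that, uniformly in $|t|\le r$ and in $M$,
\begin{equation}\label{eq:tilt}
\E_tU=\E_0\sP+t\mu+o(r\mu).
\end{equation}
Adding $e=ij\notin M$ changes $U$ by $\nabla_e=\min(d_i,\Delta)+\min(d_j,\Delta)-2d$, where the degrees exclude $e$. Since $|t\nabla_e|\le2\gamma$,
\begin{equation}\label{eq:cond}
\E_t[A_e\mid\text{other edges}]=a+(1+o(1))\,at\nabla_e.
\end{equation}
Sampling the edges one at a time, we can therefore couple the tilted and untilted graphs so that both lie between the product graphs with edge probabilities $a(1\pm3\gamma)$ off $M$.

In particular, each degree is dominated by $1+\Bin(n,2q)$, so
\begin{equation}\label{eq:tail}
\E_t(d_v-\Delta)_+^2\le\sum_{j\ge\Delta}j^2(9d/j)^j\le Cd^2(9\rho^{1/4})^{\Delta-2}=o(rd^2).
\end{equation}
Hence $\E_t(\sP-U)=o(r\mu)$.

Let $Y_e$ count the edges adjacent to $e$, and put $S_e=Y_e-\E_0Y_e$ and $h_e=\E_0Y_e-2d$. In the coupling, the change in $Y_e$ has second moment $O(\gamma d+\gamma^2d^2)=o(d)$. Thus $\E_tS_e^2\sim2d$. Also $N^{-1}\sum_eh_e^2=O(c)=o(d)$. By \eqref{eq:tail}, $\nabla_e-S_e-h_e$ has second moment $o(d)$. Now apply \eqref{eq:cond} to the identity
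\[
\sP-\E_0\sP=\sum_{e\notin M}(A_e-a)(h_e+S_e/2).
\]
By Cauchy--Schwarz, its expectation is $Natd+o(Nard)=t\mu+o(r\mu)$. This proves \eqref{eq:tilt}.

Integrating, $\log\E_0e^{tU}=t\E_0\sP+t^2\mu/2+o(\sigma^2)$. Apply Markov's inequality with $t=-r/2$ under $\cQ$ and with $t=r/2$ under $\cP(\cdot\mid M)$. Both error probabilities are at most $\exp\{-(1+o(1))\sigma^2/8\}$. By Lemma~\ref{lem:size} and Chernoff's bound, the excluded matchings have probability at most $2e^{-\rho\bar k/3}$. This is negligible because $\sigma^2\sim c\rho^2\bar k$. \qed

\subsection{Proof of Theorem~\ref{thm:exp}: the lower bound}

By data processing, it suffices to treat $\widetilde\cP$ and $\widetilde\cQ$. We have $\delta\to0$, so by Lemma~\ref{lem:count} their laws of $m$ differ by $o(1)$ in total variation. Under $\widetilde\cP$, both $k/\bar k$ and $m/(Nq)$ tend to one in probability. Since $1-\TV$ is concave, it is enough to bound $1-\TV(P_{k,m},Q_m)$ from below for deterministic $k\sim\bar k$ and $m\sim Nq$.

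Use the notation of Section~\ref{sec:urn}, and put $d=2m/n$. Then $r\to0$, $rd\to0$ and $r^2md\sim\sigma^2$. Let $P^*=v_{r/2}P_{k,m}$. We claim that for fixed $a>0$, under $P^*$,
\begin{equation}\label{eq:lln}
\log v_{ar}=\bigl(\tfrac12a(1-a)+o_\PP(1)\bigr)\sigma^2.
\end{equation}

Put the planted balls first. Under $P^*$, each later ball picks a bin of current load $D$ with probability proportional to $1+rD/2$. Let $D_w(i)$ be the load of bin $w$ after $i$ balls, and set
\[
V_{j,i}=\frac1n\sum_w|D_w(i)-i/n|^j,\qquad \xi_i=X_i-\frac in,\qquad \beta_{a,i}=\frac{ar}{1+ari/n}\sim ar.
\]
Given the planted balls, $D_w(i)-D_w(K)$ is $\Bin(i-K,\theta_w)$. Here $(\theta_w)$ is Dirichlet with parameters $2/r+D_w(K)$, so $\E(n\theta_w-1)^4=O(r^2)$. Since $K/n\le d$ and $rd\to0$, it follows that $\E V_{j,i}\le C(d+d^{j/2})$ for $j=2,3,4$. In particular, $\E[rV_{3,i}+r^2V_{4,i}]=o(d)$.

Write $\E_i$ for expectation given the first $i$ balls. Then
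\[
\E_i\xi_i=\beta_{1/2,i}V_{2,i},\qquad \E_i\xi_i^2=V_{2,i}+O(rV_{3,i}),\qquad \E_i|\xi_i|^3\le V_{3,i}+rV_{4,i}.
\]
Also $nV_{2,i+1}-nV_{2,i}=2\xi_i+1-1/n$. Splitting $\sum\xi_i$ into its drift and a martingale gives
\[
\E|nV_{2,i}-i|\le C\bigl(K+d+mrd+\sqrt{md}\bigr)=o(m).
\]
Hence $\sum_{i=K}^{2m-1}V_{2,i}=(1+o_\PP(1))md$.

Now $\log v_{ar}=\sum_{i\ge K}\log(1+\beta_{a,i}\xi_i)$, and $\beta_{a,i}\xi_i\ge-ard=-o(1)$. By Taylor expansion, the conditional means of the summands add up to
\[
\sum_i\bigl(\beta_{a,i}\beta_{1/2,i}-\tfrac12\beta_{a,i}^2\bigr)V_{2,i}+o_\PP(r^2md).
\]
The remaining martingale has variance $O(r^2md)=O(\sigma^2)$. This proves \eqref{eq:lln}.

By \eqref{eq:urn2} with $b=3r/2$, and since $\eps_{k,m}=o(\sigma^2)$,
\[
\log\E_{P^*}\bigl[L_{k,m}v_{3r/2}/v_{r/2}\bigr]\le\bigl(-\tfrac12+o(1)\bigr)\sigma^2.
\]
Markov's inequality and \eqref{eq:lln} give $\log L_{k,m}\le(-\frac12+\frac38+\frac18+o_\PP(1))\sigma^2=o_\PP(\sigma^2)$ under $P^*$. Therefore
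\[
1-\TV(P_{k,m},Q_m)=\E_{P^*}\frac{\min(1,1/L_{k,m})}{v_{r/2}}\ge\exp\{-(1+o(1))\sigma^2/8\}.
\]
This completes the proof. \qed

\section{Optimality of the remainder}\label{app:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $d=np$, so that $\delta\sim c^2/d\to0$. Choose $\lfloor n/4\rfloor$ disjoint pairs of vertices. Let $V_1$ be their union and $V_2$ its complement. Let $\cF$ record the graphs induced on $V_1$ and on $V_2$, and the sums $A_{iw}+A_{i'w}$ for all chosen pairs $(i,i')$ and all $w\in V_2$.

For one pair, let $s$ count the vertices of $V_2$ adjacent to exactly one of $i,i'$, and let $x$ count those among them adjacent to $i$. Let $g$ be the number of common neighbors, and put $D=(d_i+d_{i'})/2$ and $z=(d_i-d_{i'})/2$. The data $\cG=(A_{ii'},s,g,D,z-x)$ are $\cF$-measurable, as are $|A|$ and the degrees in $V_2$.

We have $\binom{d_i}2+\binom{d_{i'}}2=D^2-D+z^2$. So under $\cR'$, given $\cF$, the variables $x$ of different pairs are independent. Each has law proportional to $\binom sxe^{\beta z^2}$, which depends only on $\cG$. The chain rule, superadditivity of $\KL$ against a product law, and convexity give
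\begin{equation}\label{eq:pair}
\KL(\cP,\cR')\ge\lfloor n/4\rfloor\,\E_\cP\omega,\qquad\omega:=\log\frac{\cP(x\mid\cG)}{\cR'(x\mid\cG)}.
\end{equation}

Let $a_0,a_1,a_2$ be the probabilities that $M$ covers neither vertex, covers only $i$, and covers both by different edges. Then $a_0+2a_1+a_2=1-\pi$ and $a_1+a_2\sim c$. By Lemma~\ref{lem:size}, $a_2=4\E(k)_2/(n)_2\sim c^2$. On $\{A_{ii'}=0\}$, the edges meeting the pair have density $\Gamma-\gamma_2z^2$ under $\cP$ relative to $\cQ_p$, where
\[
\Gamma=a_0+2\gamma_1D+\gamma_2(D^2-g),\qquad\gamma_j=\frac{a_j}{(n-2)_jp^j}.
\]
Under $\cQ_p$ we have $A_{ii'}\to0$, $D/d\to1$, $s/d\to1$ and $g/d\to0$ in probability, and $z=O_\PP(\sqrt d)$. So $\Gamma$ and the density tend to one in probability. Probabilities of events concerning these edges may therefore be computed under $\cQ_p$, up to $o(1)$. With $\kappa=\gamma_2/\Gamma$, on $\{A_{ii'}=0\}$,
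\[
\omega=\log(1-\kappa z^2)-\beta z^2+\omega_0(\cG)=-(\beta+\kappa)z^2+\omega_0(\cG)+O_\PP(\delta^2)
\]
for some function $\omega_0$.

In the typical range of $(D,g)$ we have $\partial\kappa/\partial D\sim-2(c/d)^3$. Given a typical $g$ and $A_{ii'}=0$, the variable $2D-2g$ is binomial with variance of order $d$, so its atoms are $O(d^{-1/2})$. Hence, whatever $\beta$ is, $|\beta+\kappa|\ge c_1(c/d)^3\sqrt d$ with probability at least $0.9$, for a small absolute $c_1>0$.

Given $\cG$, the variable $x$ is $\Bin(s,1/2)$. For any real $y$, the set $\{z:|z^2-y|\le c_2d\}$ lies in two intervals of length $\sqrt{2c_2d}$. For typical $s$ and a small absolute $c_2>0$, it has conditional probability at most $0.1$.

Since $(c/d)^3d^{3/2}\sim\delta^{3/2}$, we conclude that $|\omega|\ge\frac12c_1c_2\delta^{3/2}$ with $\cP$-probability at least $1/2$ for large $n$, uniformly in $\beta$. As $\E_\cP e^{-\omega}\le1$,
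\[
\E_\cP\omega\ge\E_\cP[\omega-1+e^{-\omega}]\ge c_3\delta^3
\]
for an absolute $c_3>0$. The first claim follows from \eqref{eq:pair}. The second follows from $\E_\cP(\log L-T)=\KL(\cP,\cR)-\log Z$ and Lemma~\ref{lem:Z}.
\end{proof}

\end{document}
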